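\documentclass[11pt,preprint,a4paper]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\J}{\hat{\mathcal{J}}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Tor}{\operatorname{Tor}}
\begin{document}
\begin{frontmatter}
\title{Multiplicity of closed characteristics on $P$-symmetric compact star-shaped hypersurfaces in $\mathbb{R}^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Every compact star-shaped hypersurface $\Sigma$ in $\R^{2n}$ is conjectured to carry at least $n$ closed characteristics. The convex case is now a theorem of \c{C}ineli, Ginzburg and G\"urel. Beyond it, the known results for $n\geq3$ restrict the indices, the degeneracy or the periods of the orbits. We prove the conjecture, with no such restriction, for all $\Sigma=P\Sigma$ in an explicit $C^0$-neighbourhood of any $P$-invariant ellipsoid, where $P$ is a symplectic matrix of prime order $p$ without the eigenvalue $1$. If $P$ is the rotation by $2\pi/p$, it suffices that $\Sigma$ lies between two spheres whose radii have ratio less than $\sqrt{p+1}$. We also show that the $P$-symmetric star-shaped hypersurfaces with infinitely many closed characteristics contain a $C^0$-open and dense set. The key estimate is the Smith inequality (\ref{smith}) for Givental's index. It implies that, when there are only finitely many closed characteristics, the symmetric ones cannot cancel each other homologically.
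\end{abstract}
\end{frontmatter}

\section{Introduction}
We study the number of closed characteristics on symmetric hypersurfaces which need not be convex. Let $n\geq2$, and let $\mathcal{H}_{st}(2n)$ be the set of smooth compact hypersurfaces $\Sigma\subset\R^{2n}$ which every ray from the origin meets once and transversally. Write $J$ for the standard symplectic matrix and $N_\Sigma$ for the outer unit normal. A closed characteristic on $\Sigma$ is a solution $(\tau,y)$ of
\begin{equation}\label{problem}
\left\{
\begin{aligned}
&\dot y(t)=JN_\Sigma(y(t)),\quad y(t)\in\Sigma,\\
&y(\tau)=y(0),\quad \tau>0.
\end{aligned}\right.
\end{equation}
We identify solutions with the same image and denote the resulting set by $\J(\Sigma)$. The multiplicity conjecture states that
\begin{equation}\label{conj}
{}^\#\J(\Sigma)\geq n,\qquad\forall\,\Sigma\in\mathcal{H}_{st}(2n).
\end{equation}
Irrational ellipsoids show that this bound would be sharp.

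One closed characteristic exists by the work of P.~Rabinowitz \cite{Ra} and A.~Weinstein \cite{We}. For strictly convex $\Sigma$, Y.~Long and C.~Zhu \cite{LZ} obtained
$${}^\#\J(\Sigma)\geq[n/2]+1,$$
and C.~Liu, Y.~Long and C.~Zhu \cite{LLZ} proved (\ref{conj}) when in addition $\Sigma=-\Sigma$. L.~Liu and L.~Wu \cite{LW} replaced $-I_{2n}$ by certain symplectic matrices $P$ of finite order and obtained the bound $[3n/4]$. H.~Liu \cite{Li} obtained $n$ for cyclic rotational symmetry. Finally E.~\c{C}ineli, V.~Ginzburg and B.~G\"urel \cite{CGG1} proved (\ref{conj}) for all dynamically convex, hence all strictly convex, hypersurfaces.

Without convexity much less is known. The case $n=2$ is settled \cite{CGH,GHHM}, but for $n\geq3$ even a second closed characteristic is not known to exist; see \cite{CGG3}. There are two when the flow is non-degenerate \cite{AGKM}, and there are $n$ under various conditions on the indices; see \cite{DLLW,FZ,GM} and their references. A symmetric hypersurface carries at least one symmetric closed characteristic \cite{ALM}.

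The results closest to ours are the pinching theorems. I.~Ekeland and J.-M.~Lasry \cite{EL} proved (\ref{conj}) for convex $\Sigma$ with
$$r\leq|x|\leq R<\sqrt2\,r,\qquad\forall\,x\in\Sigma .$$
H.~Berestycki, J.-M.~Lasry, G.~Mancini and B.~Ruf \cite{BLMR} extended this to star-shaped hypersurfaces pinched between spheres or ellipsoids. M.~Girardi \cite{Gi} treated $\Sigma=-\Sigma$ with $\sqrt3$ in place of $\sqrt2$. In both extensions the tangent hyperplanes of $\Sigma$ must stay far from the origin, which rules out short orbits. The later versions \cite{AGH,Gu,Ke} also need such a condition, or a lower bound for the periods. The reason is that all $n$ critical values might be carried by iterates of a single short orbit, and arbitrarily short orbits can be created by $C^0$-small perturbations \cite{Ke}.

We remove this condition in the presence of a symmetry. Throughout, $P\in\mathrm{Sp}(2n)$ satisfies
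\begin{equation}\label{P}
P^p=I_{2n}\ \text{ for a prime }p,\qquad 1\notin\sigma(P).
\end{equation}
This includes $P=-I_{2n}$. Every non-trivial finite group of linear symplectic maps acting freely on $\R^{2n}\setminus\{0\}$ contains such a matrix, so the symmetries of \cite{LW} are covered. We put
$$\mathcal{H}_{st,P}(2n)=\{\Sigma\in\mathcal{H}_{st}(2n)\mid P\Sigma=\Sigma\},\qquad \J_P(\Sigma)=\{y\in\J(\Sigma)\mid Py(\R)=y(\R)\},$$
and call the elements of $\J_P(\Sigma)$ $P$-symmetric. The $C^0$-topology on $\mathcal{H}_{st,P}(2n)$ is that of uniform convergence of radial functions.

\begin{thm}\label{thm1}
Let $\Sigma\in\mathcal{H}_{st,P}(2n)$ bound the closed domain $\Omega$. Let $\E$ be a $P$-invariant solid ellipsoid, and let $a_1\leq\dots\leq a_n$ be the actions of its $n$ axial closed characteristics. Assume that $\E\subset\Omega\subset\sqrt\lambda\,\E$, where
\begin{equation}\label{pinch}
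\lambda\max_j k_ja_j<a_1+\min_j k_ja_j
\end{equation}
for some positive integers $k_1,\dots,k_n$. Then
\begin{equation}\label{concl}
{}^\#\J(\Sigma)=+\infty\qquad\text{or}\qquad{}^\#\J_P(\Sigma)\geq n .
\end{equation}
In particular ${}^\#\J(\Sigma)\geq n$.
\end{thm}

By Dirichlet's approximation theorem, every ellipsoid satisfies (\ref{pinch}) for some $k_j$ and some $\lambda>1$. Hence (\ref{conj}) holds on a $C^0$-neighbourhood of every $P$-invariant ellipsoid. If $P$ is orthogonal and $\E$ is a ball, the condition is $r\leq|x|\leq R<\sqrt2\,r$ on $\Sigma$. For rotations the admissible ratio grows with the order.

\begin{thm}\label{thm2}
Let $P=\exp(2\pi J/p)$ and $\Sigma\in\mathcal{H}_{st,P}(2n)$. If
$$r\leq|x|\leq R<\sqrt{p+1}\;r,\qquad\forall\,x\in\Sigma,$$
then (\ref{concl}) holds. In particular, every centrally symmetric star-shaped hypersurface lying between two spheres about the origin with ratio of radii less than $\sqrt3$ carries at least $n$ closed characteristics.
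\end{thm}

Both theorems come from Theorem \ref{perfect} below, which needs no pinching. It also has the following consequence.

\begin{thm}\label{thm3}
The set $\{\Sigma\in\mathcal{H}_{st,P}(2n)\mid{}^\#\J(\Sigma)=+\infty\}$ contains a $C^0$-open and $C^0$-dense subset of $\mathcal{H}_{st,P}(2n)$.
\end{thm}

\begin{rem}
No convexity or non-degeneracy is assumed above, and nothing is assumed about indices or periods. We do not prove (\ref{conj}) for all $P$-symmetric hypersurfaces, and the symmetry is essential to our method. Together, Theorems \ref{thm1} and \ref{thm3} give (\ref{conj}) on a $C^0$-open and dense subset of $\mathcal{H}_{st,P}(2n)$ containing all its ellipsoids.
\end{rem}

The index we use is a version of A.~Givental's nonlinear Maslov index \cite{Giv}, which was extended to lens spaces in \cite{GKPS}. The idea of playing a bound on the lengths of bars against a Smith inequality is due to E.~Shelukhin \cite{Sh}. It was carried over to generating functions by S.~Allais \cite{Al}, and to Reeb flows in \cite{CGG1,CGG2}, from which we take the use of long intervals of actions. Comparing iterates near a common almost period goes back to \cite{LZ}. What we add is to apply the Smith inequality on the lens space, both to a sublevel set and to its complement. The symmetric orbits then appear as extra components of the fixed point set, and this takes the place of dynamical convexity.

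The paper is organized as follows. Section 2 recalls the index and the dual action functional. Section 3 proves three estimates valid on every $P$-symmetric hypersurface: superadditivity of the index, a bound on the lengths of finite bars, and the Smith inequality. Section 4 studies iterated orbits and proves the main results.

\section{Known properties}
The facts in this section are essentially standard \cite{Ek,Giv,GKPS,Vi}. We include short proofs because we need them in a particular form.

Let $G\cong\Z_p$ be the group generated by $P$. Cohomology has coefficients in $\mathbb{F}_p$, and $H^*_G$ is Borel cohomology. Each $H^k(BG)$ is one-dimensional, and multiplication by a generator $b\in H^2(BG)$ is injective. The Euler class of a $k$-dimensional unitary representation without non-zero fixed vectors is a non-zero multiple of $b^k$. We suppress such non-zero constants.

Let $X$ be a complex Hilbert space on which $G$ acts unitarily without non-zero fixed vectors. Subspaces of $X$ are understood to be closed, complex and invariant, and their dimensions are complex. Functions on $X$ are continuous, invariant and positively homogeneous of degree two.

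\begin{definition}
For a function $\Psi$ on $X$, put
$$A(\Psi)=\{\Psi<0\},\qquad M(\Psi)=H_G^*(X,A(\Psi)),\qquad \Tor(\Psi)=\ker\big(M(\Psi)\to H^*(BG)\big).$$
Let $\ind\Psi$ be the rank of the map $H^*(BG)\to H^*_G(A(\Psi))$, and let $\beta(\Psi)$ be the dimension of its cokernel.
\end{definition}
The kernel of the last map is an ideal closed under the Bockstein homomorphism. It therefore consists of all classes of degree at least $\ind\Psi$. We also have
\begin{equation}\label{dims}
\dim\Tor(\Psi)=\beta(\Psi),\qquad\dim H_G^*(A(\Psi))=\ind\Psi+\beta(\Psi).
\end{equation}

\begin{pro}\label{index}
(1) If $\Psi'\leq\Psi$, there is a restriction map $M(\Psi')\to M(\Psi)$, and $\ind\Psi'\geq\ind\Psi$.\\
(2) If $X=X_1\oplus X_2$ and $\Psi$ is strongly convex along $X_2$, then $M(\Psi)\cong M(F)$, where $F(v)=\min_{w\in X_2}\Psi(v+w)$.\\
(3) $M(\Psi\oplus\Psi')\cong H_G^*\big((X,A(\Psi))\times(X',A(\Psi'))\big)$. If $\Psi'$ is a Hermitian form of finite index $k$, this module is $M(\Psi)$ shifted by $2k$, and $\ind(\Psi\oplus\Psi')=\ind\Psi+2k$. Restriction to $X$ is then multiplication by $b^k$.\\
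(4) Let $V\subset X$ have codimension $k$. Besides the restriction $M(\Psi)\to M(\Psi|_V)$ there is a module map $M(\Psi|_V)\to M(\Psi)$, and both composites are multiplication by $b^k$. Moreover
$$\ind\Psi|_V\leq\ind\Psi\leq\ind\Psi|_V+2k.$$
(5) If $F$ is a $C^1$ function on $\C^d$ whose only critical point is $0$, then $\ind F+\ind(-F)=2d$.\\
All the maps in (1)--(4) preserve the submodules $\Tor$.
\end{pro}
\begin{proof}
(1) is clear. In (2), the projection $A(\Psi)\to A(F)$ has convex fibres, and the minimizers form a continuous equivariant section.

(3) Write $A=A(\Psi)$ and $A'=A(\Psi')$. Cover both $A(\Psi\oplus\Psi')$ and the larger set $(A\times X')\cup(X\times A')$ by their intersections with $\{\Psi<0\}$ and $\{\Psi'<0\}$. In both cases, shrinking one variable retracts the two pieces onto $A$ and $A'$, and the pieces intersect in $A\times A'$. The first claim follows from the Mayer--Vietoris sequence. The rest is the Thom isomorphism.

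(4) The set $\mathcal N$ of all $v+w$ with $v\in V\cap A$, $w\perp V$ and $|w|<\operatorname{dist}(v,X\setminus A)$ is open and contained in $A$. It retracts onto $V\cap A$, so $M(\Psi|_V)\cong H_G^*(X,\mathcal N)$. Since $A\subset\mathcal N\cup(X\setminus V)$, the cup product with the Thom class in $H^{2k}_G(X,X\setminus V)$ defines the required map. The inequalities follow by comparing images in $H^*(BG)$.

(5) By Euler's identity, $0$ is a regular value of $F$ on the lens space $S^{2d-1}/G$. The cohomology of this space is a quotient of $H^*(BG)$ of dimension $2d$. By Lefschetz duality, the kernels of its restrictions to $\{F\leq0\}$ and to $\{F\geq0\}$ are orthogonal complements for the cup product pairing. Their dimensions are $2d-\ind F$ and $2d-\ind(-F)$.
\end{proof}

Now identify $\R^{2n}$ with $\C^n$ and $J$ with $i$. After a linear symplectic change of coordinates, $P$ is unitary and diagonal, and the ellipsoid of Theorem \ref{thm1} is $\E=\{Q_\E\leq1\}$. Here
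$$Q_\E(z)=\pi\sum_j|z_j|^2/a_j,\qquad\text{and we also put}\qquad Q(z)=\pi|z|^2 .$$

By a \emph{Hamiltonian} on $[0,\ell]$ we mean a function $K(s,z)$ which is piecewise constant in $s$, and which in $z$ is $P$-invariant, positively homogeneous of degree two and smooth away from $0$. Its gradient is Lipschitz in $z$. For $g\in\Z_p$, consider
\begin{equation}\label{bvp}
\dot z=i\nabla K(s,z),\qquad z(\ell)=P^gz(0).
\end{equation}
We call $g$ the \emph{sector}. We call $K$ \emph{regular} in this sector if (\ref{bvp}) has only the zero solution.

Let $D_g$ be the self-adjoint operator $-i\,d/ds$ on $L^2([0,\ell],\C^n)$ with the boundary condition in (\ref{bvp}). Choose $\kappa>\operatorname{Lip}(\nabla K)$ with $-\kappa\notin\sigma(D_g)$. Then $K_\kappa=K+\kappa|z|^2/2$ is strongly convex. With $K_\kappa^*$ its Legendre transform, the dual action functional is
$$\Psi_{K,g}(u)=\int_0^\ell K_\kappa^*(s,u)\,ds-\tfrac12\big\langle(D_g+\kappa)^{-1}u,u\big\rangle,\qquad u\in L^2([0,\ell],\C^n).$$
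It is decreasing in $K$. Its critical points are the functions $u=\nabla K_\kappa(z)$ with $z$ solving (\ref{bvp}). Counting eigenvalues with multiplicity, we put
$$\delta_g(K)=\ind\Psi_{K,g}-2\cdot{}^\#\big(\sigma(D_g)\cap(-\kappa,0]\big),\qquad\beta_g(K)=\beta(\Psi_{K,g}).$$
Rescaling the interval, together with $K$ and $\kappa$, changes none of these objects.

\begin{pro}\label{dual}
(1) Let $E$ be spanned by the eigenvectors of $D_g$ with eigenvalues in $(-\kappa,2\kappa]$. Then $\Psi_{K,g}$ is strongly convex along $E^\perp$. The reduced function $F$ on $E$ is $C^1$, and its critical points correspond to those of $\Psi_{K,g}$. If $K$ is regular, then $0$ is a regular value of $F$ on the unit sphere $S(E)$, and $\beta_g(K)<\infty$.\\
(2) The numbers $\delta_g(K)$ and $\beta_g(K)$ do not depend on $\kappa$. Up to an even shift of degrees, neither do the modules $M(\Psi_{K,g})$, nor, for $K\leq K'$, the restriction maps and the groups $H_G^*(A(\Psi_{K',g}),A(\Psi_{K,g}))$.\\
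(3) These objects are constant along linear paths of regular Hamiltonians, respectively of ordered pairs of regular Hamiltonians.\\
(4) On $[0,1]$ and for $t>0$, we have $\beta_g(tQ_\E)=0$. The number $\frac12\delta_g(tQ_\E)$ counts the pairs $(j,\mu)$ in which $\mu\in(0,2\pi t/a_j)$ is an eigenvalue of $D_g$ in the $j$-th coordinate. In particular
$$\tfrac12\delta_0(tQ_\E)=N_\E(t):={}^\#\{(j,k)\mid k\geq1,\ ka_j<t\}.$$
\end{pro}
\begin{proof}
(1) The function $K_\kappa^*$ is strongly convex with constant $1/(2\kappa)$, while $(D_g+\kappa)^{-1}\leq1/(3\kappa)$ on $E^\perp$. The last claim follows from Euler's identity.

(2) Let $\kappa'=\kappa+c$ with $c>0$, and consider
$$\mathcal L(u,u')=\int_0^\ell K_\kappa^*(s,u)\,ds+\frac{\|u'-u\|^2}{2c}-\tfrac12\big\langle(D_g+\kappa')^{-1}u',u'\big\rangle .$$
This function is strongly convex in $u$, and its minimum over $u$ is the dual functional for $\kappa'$. Put $B=c^{-1}(D_g+\kappa)(D_g+\kappa')^{-1}$. Completing the square in $u'$ gives
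$$\mathcal L=\Psi_{K,g}(u)+\tfrac12\langle Bw,w\rangle,\qquad w=u'-c^{-1}B^{-1}u .$$
The index of $B$ is the number of eigenvalues of $D_g$ in $(-\kappa',-\kappa)$, and the substitution does not depend on $K$. Now apply Proposition \ref{index}(2),(3).

(3) By (1), the sets $\{F<0\}\cap S(E)$ form an equivariantly trivial bundle over the parameter interval. Thus the inclusion of each fibre in the total space is an equivalence. For pairs, add the five lemma.

(4) The functional is a Hermitian form, diagonal in an eigenbasis of $D_g$. It is negative exactly on those eigenvectors in the $j$-th coordinate whose eigenvalues lie in $(-\kappa,2\pi t/a_j)$.
\end{proof}

\section{Special properties of $P$-symmetric hypersurfaces}
In this section $\Sigma\in\mathcal{H}_{st,P}(2n)$ is arbitrary. Let $H$ be the positively homogeneous function of degree two with $H^{-1}(1)=\Sigma$, and let $\phi^t$ be the flow of $\dot z=i\nabla H(z)$. Its closed orbits on $\Sigma$ are the closed characteristics, and their periods are their actions. Put
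$$\Sc=\{t>0\mid\phi^t(z)\in Gz\text{ for some }z\in\Sigma\}.$$
This set is closed and bounded away from $0$, and $p\Sc\subset\Sc$.

For $t\notin\Sc$ we write $\delta_g(t)$, $\beta_g(t)$, $A_g(t)$ and $M_g(t)$ for the objects attached to the Hamiltonian $tH$ on $[0,1]$. The numbers $\delta_g(t)$ and $\beta_g(t)$ are locally constant, and $\delta_g$ is non-decreasing. By Proposition \ref{dual}(3), any Hamiltonian $h(s)H$ with $\int h=t$ gives the same objects.

For small $t>0$, the linear path from $tH$ to $tQ$ is regular in every sector. Indeed, a solution extends to a $p$-periodic one, which is constant by Wirtinger's inequality, and a constant solution vanishes by Euler's identity. Hence
\begin{equation}\label{small}
\delta_g(t)=\beta_g(t)=0\qquad\text{for all small }t>0 .
\end{equation}

For Hamiltonians $K_1,K_2$ on $[0,1]$, let $K_1*K_2$ be their concatenation on $[0,2]$.

\begin{lem}\label{split}
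For $g_1,g_2\in\Z_p$, the operators $(D_{g_1+g_2}+\kappa)^{-1}$ and $(D_{g_1}+\kappa)^{-1}\oplus(D_{g_2}+\kappa)^{-1}$ agree on a subspace $V\subset L^2[0,2]=L^2[0,1]\oplus L^2[1,2]$ of codimension $n$. Consequently
$$\Psi_{K_1*K_2,\,g_1+g_2}=\Psi_{K_1,g_1}\oplus\Psi_{K_2,g_2}\quad\text{on }V .$$
\end{lem}
\begin{proof}
The functions in the domain of $D_{g_1+g_2}$ with $z(1)=P^{g_1}z(0)$ form a subspace of codimension $n$. They also lie in the domain of $D_{g_1}\oplus D_{g_2}$. Let $V$ be the image of this subspace under $-i\,d/ds+\kappa$.
\end{proof}

\begin{pro}\label{super}
Assume $Q_\E/\lambda\leq H\leq Q_\E$, and let all arguments of $\delta_g$ below be positive and outside $\Sc$.\\
(1) For $L>0$ we have $\delta_0(t+L)\geq\delta_0(t)+2N_\E(L/\lambda)$.\\
(2) If $P=e^{2\pi i/p}I$ and $Q_\E=Q$, then
\begin{align}
\delta_1(t+L)&\geq\delta_0(t)+2n&&\text{for }L>\lambda/p,\label{up}\\
\delta_0(t-L)&\geq\delta_1(t)-2n&&\text{for }0<L<1/p.\label{down}
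\end{align}
\end{pro}
\begin{proof}
Let $K_2$ be a Hermitian form. Lemma \ref{split} and Proposition \ref{index}(3),(4) give
$$\ind\Psi_{K_1*K_2,\,g_1+g_2}\geq\ind\Psi_{K_1,g_1}+\ind\Psi_{K_2,g_2}-2n .$$
Suppose $P^{g_j}=e^{2\pi i\theta_j}I$ for $j=1,2$. On an interval of length $\ell$, the boundary condition $z(\ell)=e^{2\pi i\theta}z(0)$ gives
$$n\big([\kappa\ell/2\pi+\theta]+[-\theta]+1\big)$$
eigenvalues in $(-\kappa,0]$, where $[\,\cdot\,]$ is the floor function. Choose $\kappa$ so that $\kappa/2\pi+\theta_1$ is slightly larger than an integer. Then the terms containing $\kappa$ cancel, and
$$\delta_{g_1+g_2}(K_1*K_2)\geq\delta_{g_1}(K_1)+\delta_{g_2}(K_2)+2n\big([-\theta_1]+[-\theta_2]-[-\theta_1-\theta_2]\big).$$
We take $K_1=tH$ and use monotonicity in the Hamiltonian.

For (1), take $\theta_1=\theta_2=0$ and $K_2=(L/\lambda)Q_\E\leq LH$. For (\ref{up}), take $(\theta_1,\theta_2)=(0,1/p)$ and $K_2=(L/\lambda)Q\leq LH$, for which $\delta_1(K_2)\geq2n$. For (\ref{down}), take $(\theta_1,\theta_2)=(1/p,-1/p)$ and $K_2=-LQ\leq-LH$. Here $\delta_{-1}(K_2)=0$, because $D_{-1}$ has no eigenvalue in $[-2\pi L,0]$.
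\end{proof}

In the language of persistence modules, $\beta_g(t)$ is the number of finite bars containing $t$. The next proposition bounds their lengths.

\begin{pro}\label{depth}
(1) For $t\notin\Sc$, the class $b^{2n+1}$ annihilates the submodule $\Tor$ of $M_0(t)$.\\
(2) Choose $c_0$ with $c_0H\geq6Q$. If $t,t'\notin\Sc$ and $t'\geq t+c_0$, then
\begin{equation}\label{depthineq}
\beta_0(t')\leq\dim H_G^*(A_0(t'),A_0(t)).
\end{equation}
\end{pro}
\begin{proof}
All functionals in this proof belong to the sector $0$.

(1) Take a small $\epsilon>0$ with $t-\epsilon\notin\Sc$. Let $\Psi$, $\bar\Psi$ and $\Psi'$ be the functionals of $tH$, of $(\epsilon-t)H$ and of their concatenation. We have $M(\Psi')\cong M_0(\epsilon)$, so $\Tor(\Psi')=0$ by (\ref{small}).

Let $x\in\Tor(\Psi\oplus\bar\Psi)$, and let $V$ be as in Lemma \ref{split}. The map of Proposition \ref{index}(4) sends $x|_V$ into $\Tor(\Psi')=0$. Hence $b^nx|_V=0$, and a second application of that proposition gives $b^{2n}x=0$. Thus $b^{2n}$ annihilates $\Tor(\Psi\oplus\bar F)$, where $\bar F$ is the reduction of $\bar\Psi$ to $E\cong\C^d$.

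Put $A=\{\bar F<0\}$ and $A'=\{\bar F>-\eta|v|^2\}$ with $\eta>0$ small, so that $A\cup A'=\C^d\setminus\{0\}$. By Proposition \ref{index}(5), there are classes $\xi\in H_G^{2j}(\C^d,A)$ and $\xi'\in H_G^{2j'}(\C^d,A')$ mapping to $b^j$ and $b^{j'}$, with $d\leq j+j'\leq d+1$. Then $\xi\cup\xi'=b^{j+j'-d}U$, where $U$ is the Thom class of $\C^d$.

Now let $x\in\Tor(\Psi)$. By Proposition \ref{index}(3), $x\times\xi\in\Tor(\Psi\oplus\bar F)$, so $b^{2n}x\times\xi=0$. Multiplying by $\xi'$ gives $b^{2n+1}x\times U=0$. By the Thom isomorphism, $b^{2n+1}x=0$.

(2) Let $\rho=11/2$. For $\sigma\in\{0,\rho\}$, let $\Psi_\sigma$ be the functional of $tH*\sigma Q$. We have
$$tH*0\ \leq\ tH*\rho Q\ \leq\ tH*(t'-t)H .$$
By Proposition \ref{dual}(3) and the exact sequence of a triple, it suffices to show that $M(\Psi_\rho)\to M(\Psi_0)$ vanishes on $\Tor(\Psi_\rho)$.

The restriction of $\Psi_\sigma$ to $L^2[1,2]$ is a Hermitian form $q_\sigma$. Let $Y_0=V\cap L^2[1,2]$, which has codimension at most $n$ in $L^2[1,2]$. By Lemma \ref{split}, $q_\sigma$ agrees on $Y_0$ with $\Psi_{\sigma Q,0}$, and
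\begin{equation}\label{cross}
\Psi_\sigma(u_1,u_2+v)=\Psi_\sigma(u_1,u_2)+q_\sigma(u_2+v)-q_\sigma(u_2),\qquad\forall\,v\in Y_0 .
\end{equation}
Let $k$ be the number of eigenvalues in $(-\kappa,0]$ of the periodic operator on $[1,2]$. Then $q_0$ is coercive on a subspace $Y\subset Y_0$ of codimension at most $k+n$ in $L^2[1,2]$. Let $W$ be the $q_0$-orthogonal complement of $Y$ in $L^2[1,2]$, and put $X'=L^2[0,1]\oplus W$. By (\ref{cross}), $\Psi_0=\Psi_0|_{X'}\oplus q_0|_Y$. Hence restriction gives $M(\Psi_0)\cong M(\Psi_0|_{X'})$.

The form $\Psi_{\rho Q,0}$ is negative definite on a subspace of dimension $k+5n$. Intersect this subspace with $Y_0$ and with the $q_\rho$-orthogonal complement of $W$. We obtain a subspace $Z$ of dimension at least $3n$. By (\ref{cross}),
$$\Psi_\rho(u+v)=\Psi_\rho(u)+q_\rho(v)\leq\Psi_0(u)+q_\rho(v),\qquad u\in X',\ v\in Z .$$
Therefore our map factors as
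$$M(\Psi_\rho)\longrightarrow M\big(\Psi_0|_{X'}\oplus q_\rho|_Z\big)\longrightarrow M(\Psi_0|_{X'})\cong M_0(t).$$
By Proposition \ref{index}(3), the second arrow is multiplication by $b^{\dim Z}$. Since $\dim Z\geq2n+1$, the claim follows from (1).
\end{proof}

We come to the key estimate.

\begin{pro}\label{smithpro}
If $pt\notin\Sc$, then
\begin{equation}\label{smith}
\beta_0(pt)\ \geq\ \sum_{g\in\Z_p}\beta_g(t)+\Big|\,\delta_0(pt)-\sum_{g\in\Z_p}\delta_g(t)\Big| .
\end{equation}
\end{pro}
\begin{proof}
Let $\Psi$ be the functional of $tH$ on $[0,p]$ in the sector $0$. It is invariant under the shift $u\mapsto u(\cdot+1)$, which has order $p$. By (\ref{P}), the space $L^2(\R/p\Z,\C^n)$ is the orthogonal sum of the subspaces
$$X_g=\{u\mid u(s+1)=P^gu(s)\},\qquad g\in\Z_p .$$
Restriction to $[0,1]$ identifies $-i\,d/ds$ on $X_g$ with $D_g$, and $\Psi|_{X_g}$ with $p\Psi_{tH,g}$. Accordingly $E=\bigoplus_gE_g$. By uniqueness of minimizers, the reduced function $F$ restricts on $E_g$ to the reduced function of the sector $g$, up to a positive factor. Let $d$ and $d_g$ be the dimensions of $E$ and $E_g$, and let $\iota$ and $\iota_g$ be the indices of $F$ and $F|_{E_g}$.

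The shift acts on the lens space $\Lambda=S(E)/G$ and preserves the compact domain $\bar A=\{F\leq0\}\subset\Lambda$. Its fixed point set in $\Lambda$ is the disjoint union of the lens spaces $S(E_g)/G$. By (\ref{dims}) and the exact sequence of the pair,
$$\dim H^*(\bar A)=\iota+\beta_0(pt),\qquad\dim H^*(\Lambda,\bar A)=2d-\iota+\beta_0(pt),$$
and similarly in each sector.

Smith's inequality \cite[Chapter III]{Br} says that, for a $\Z_p$-action on a compact finite-dimensional pair, the total mod $p$ Betti number of the fixed pair is at most that of the pair. Applied to $\bar A$ and to $(\Lambda,\bar A)$, it gives
$$\iota+\beta_0(pt)\geq\sum_g\big(\iota_g+\beta_g(t)\big),\qquad 2d-\iota+\beta_0(pt)\geq\sum_g\big(2d_g-\iota_g+\beta_g(t)\big).$$
Now $d=\sum_gd_g$, and the normalizing terms in the definition of $\delta$ add up in the same way. This proves (\ref{smith}).
\end{proof}

\section{Iteration theory of critical modules and the proof of the main theorems}
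Assume for the moment that $\Sigma$ has only finitely many closed characteristics below each action. Then $\Sc$ is discrete. We extend $\delta_g$ to $\Sc$ by continuity from the left, and Proposition \ref{super} then holds for all positive arguments.

Let $y$ be a prime closed orbit of the induced flow on $\Sigma/G$, with period $a_y$. Define $l_y\in\Z_p$ by $\phi^{a_y}(z)=P^{l_y}z$ for $z\in\Sigma$ over $y$. The orbits with $l_y\neq0$ correspond bijectively to the $P$-symmetric closed characteristics, and the corresponding action is $pa_y$. The iterate $y^m$ gives solutions in the sector $ml_y$ at the level $ma_y$. Every non-zero solution for a positive multiple of $H$ arises in this way.

Fix $\kappa_0>\operatorname{Lip}(\nabla H)$ with $\kappa_0c\notin\pi\mathbb Q$ for all $c\in\Sc$. Near a level $c\in\Sc$ we use the Hamiltonians $(t/c)H$ on $[0,c]$, with $\kappa=\kappa_0$. Their reduced functions $F_t$ satisfy $\partial_tF_t<0$ on $S(E)$. Hence the equation $F_{\Theta(v)}(v)=0$ defines a $C^1$ function $\Theta$ near $\{F_c=0\}\cap S(E)$, and the sets $\{F_t<0\}$ are its sublevel sets.

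The critical set of $\Theta$ at the level $c$ consists of one circle in $S(E)/G$ for each iterate $y^m$ at this level and in this sector. The corresponding solutions avoid the origin. So $\Theta$ is smooth near these circles, by the implicit function theorem in the space of continuous paths. Its Hessian there is a positive multiple of that of $F_c|_{S(E)}$, and has nullity
\begin{equation}\label{null}
\dim\ker(R_y^m-I)-1,\qquad R_y=P^{-l_y}\,d\phi^{a_y}(z).
\end{equation}
The \emph{critical module} $C(y^m)$ is the local cohomology of $\Theta$ at the circle of $y^m$ in $S(E)/G$. It is finite-dimensional \cite{GrM}.

In a sector $g\neq0$, time translation defines an action of a circle $\T$ which preserves the functionals. Its subgroup of order $p$ acts as $G$. For any $\T$-pair, the Borel construction for $G$ is a circle bundle over the one for $\T$, with Euler class divisible by $p$. The Gysin sequence therefore gives
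\begin{equation}\label{gysin}
H_G^k\cong H_\T^k\oplus H_\T^{k-1}.
\end{equation}
We call a graded vector space \emph{balanced} if its Poincar\'e polynomial is $1+x$ times a polynomial in $x^2$. By (\ref{gysin}), $H_G^*$ is balanced exactly when $H_\T^*$ is concentrated in even degrees.

\begin{lem}\label{local}
Let $c\in\Sc$ and let $\epsilon>0$ be small.\\
(1) Up to an even shift, $H_G^*(A_g(c+\epsilon),A_g(c-\epsilon))$ is the sum of the modules $C(y^m)$ with $ma_y=c$ and $ml_y=g$. Moreover $\delta_g(c+\epsilon)-\delta_g(c-\epsilon)\leq2$.\\
(2) If $g\neq0$ and $\beta_g(c\pm\epsilon)=0$, then each of these modules is balanced.\\
(3) If ${}^\#\J(\Sigma)<+\infty$, then $\dim C(y^m)$ is bounded independently of $y$ and $m$. Moreover there is a multiple $N$ of $2p$ such that, for every $q$ prime to $N$, the module $C(y^{mq})$ is isomorphic to $C(y^m)$ up to an even shift.
\end{lem}
\begin{proof}
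(1) The first claim is standard Morse theory \cite{Ch}. For the second, the upper sublevel set deforms into the union of the lower one and a neighbourhood of the critical circles. On this neighbourhood $b=0$. So if a class of $H^*(BG)$ vanishes on the lower set, its product with $b$ vanishes on the upper set.

(2) The Poincar\'e polynomials of $H_G^*(A_g(c\pm\epsilon))$ are $1+x+\dots+x^{\iota_\pm-1}$, where $\iota_\pm$ are the two indices. These indices are even by (\ref{gysin}). The relative group has rank one in each degree $k$ with $\iota_-\leq k<\iota_+$ and vanishes in the other degrees, so it is balanced. By (\ref{gysin}), so is each summand.

(3) This is the argument of Gromoll and Meyer \cite{GrM}. Let $N$ be a common multiple of $2p$ and of the orders of all roots of unity in the spectra of the $R_y$. By (\ref{null}), the nullity of $y^m$ depends only on $y$ and $\gcd(m,N)$.

Suppose that $y^m$ and $y^{mq}$ have the same nullity. In the model for $y^{mq}$, the map $u\mapsto P^{-ml_y}u(\cdot+ma_y)$ generates an isometric action of $\Z_q$ which preserves $\Theta$. Its fixed point set is the model for $y^m$, and on it $\Theta$ is $q$ times the function of that model. The Hessian in the directions normal to the fixed point set is non-degenerate near the critical circle. By the Morse lemma with parameters, $\Theta$ is the sum of its restriction to the fixed point set and a non-degenerate quadratic form on the normal bundle. Hence $C(y^{mq})$ is a shift of the local cohomology of $y^m$, with coefficients twisted by the orientation of the negative normal bundle.

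Every iterate of $y$ is such a multiple of some $y^m$ with $m\mid N$, and there are at most two possible twistings. This gives the uniform bound. If $q$ is prime to $N$, the nullities agree and $q$ is odd. The group $\Z_q$ acts on the fibres of the negative normal bundle without non-zero fixed vectors. So this bundle has an invariant complex structure, and is oriented of even rank.
\end{proof}

The next theorem says that, when there are finitely many closed characteristics, no cancellation occurs in the sectors $g\neq0$. Furthermore, these sectors determine $\delta_0$ on arbitrarily long intervals.

\begin{thm}\label{perfect}
Let $\Sigma\in\mathcal{H}_{st,P}(2n)$ satisfy ${}^\#\J(\Sigma)<+\infty$.\\
(1) For $g\neq0$ and all $t\notin\Sc$ we have $\beta_g(t)=0$.\\
(2) If $ml_y\neq0$, then $e(y^m):=\frac12\dim C(y^m)$ equals $0$ or $1$. For $g\neq0$,
\begin{equation}\label{count}
\delta_g(t)=2\sum_{ml_y=g,\ ma_y<t}e(y^m).
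\end{equation}
(3) There are a non-empty bounded open interval $I\subset(0,\infty)$ and a constant $\delta_I$ such that
\begin{equation}\label{long}
\delta_0(t)=\delta_I+\sum_{i=1}^{j}\sum_{g\neq0}\delta_g(t/p^i),\qquad\forall\,j\geq0,\ t\in p^jI .
\end{equation}
\end{thm}
\begin{proof}
\textbf{Step 1.} The number of iterates whose level lies in an interval of length $c_0+1$ is uniformly bounded. By (\ref{depthineq}) and Lemma \ref{local}(1),(3), the function $\beta_0$ is therefore bounded. Let $I$ be an open interval, disjoint from $\Sc$, on which $\beta_0$ takes its maximum. Let $\delta_I$ be the value of $\delta_0$ on $I$.

By (\ref{smith}) and induction on $j$, the function $\beta_0$ is maximal on $p^jI\setminus\Sc$ for all $j\geq0$. Hence all the other terms in (\ref{smith}) vanish. Since $\Sc$ is discrete, we obtain
\begin{equation}\label{high}
\beta_g=0\ \text{ on }p^jI\setminus\Sc\ \text{ for }g\neq0,\qquad \delta_0(pt)=\sum_{g\in\Z_p}\delta_g(t)\ \text{ for }t\in p^jI .
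\end{equation}
Iterating the second identity proves (3).

\textbf{Step 2.} Let $ml_y\neq0$. For large $j$, the interval $p^jI$ contains a level $qma_y$ with $q\equiv1$ mod $N$. By (\ref{high}) and Lemma \ref{local}(2), the module $C(y^{mq})$ is balanced. By Lemma \ref{local}(3), so is $C(y^m)$.

\textbf{Step 3.} Fix $g\neq0$ and $t<t'$ outside $\Sc$, with $t'\in p^jI$ for some $j$. We use one value of $\kappa$ for all levels up to $t'$. For small levels, the $\T$-equivariant cohomology of the sublevel set is concentrated in even degrees, by (\ref{small}) and (\ref{gysin}). By Step 2, so is the relative $\T$-equivariant cohomology across each critical level. Hence all connecting homomorphisms vanish, and dimensions add. By (\ref{gysin}), dimensions also add for $H_G^*$.

In particular, the restriction $H_G^*(A_g(t'))\to H_G^*(A_g(t))$ is onto. Since $\beta_g(t')=0$, we get $\beta_g(t)=0$, which is (1). Additivity of dimensions, together with (\ref{dims}) and (\ref{small}), now gives (\ref{count}). Finally $e(y^m)$ is an integer by (\ref{gysin}), and it is at most $1$ by Lemma \ref{local}(1).
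\end{proof}

We next compare low levels with levels near a common almost period. Put
$$\nu(L)=\tfrac12\sum_{i\geq1}\sum_{g\neq0}\delta_g(L/p^i).$$
This sum is finite by (\ref{small}).

\begin{pro}\label{recur}
Assume ${}^\#\J(\Sigma)<+\infty$. For all $L,\epsilon>0$ there is $T>L+\epsilon$ such that, for all $L_1,L_2\in(0,L)$,
\begin{align}
\tfrac12\big(\delta_0(T+L_2)-\delta_0(T-L_1)\big)&\leq{}^\#\J_P(\Sigma)+\nu(L_1+\epsilon)+\nu(L_2+\epsilon),\label{rec1}\\
\delta_g(T+L_2+\epsilon)-\delta_g(T+L_1-\epsilon)&\geq\delta_g(L_2)-\delta_g(L_1)\qquad\text{if }g\neq0,\ L_1<L_2 .\label{rec2}
\end{align}
\end{pro}
\begin{proof}
Let $y$ range over the orbits with $l_y\neq0$, and put $\alpha_y=pa_y$. For $k=p^{i-1}m$ with $p\nmid m$, put $w_y(k)=e(y^m)$. By (\ref{count}),
$$\nu(L')=\sum_y\ \sum_{0<k\alpha_y<L'}w_y(k).$$

Choose an integer $m_0$ with $m_0a_y>L+\epsilon$ for all $y$. Consider the numbers $T$ for which there are integers $k_y$, divisible by $N\cdot m_0!$, with
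$$|T-k_y\alpha_y|<\epsilon\qquad\text{for all }y .$$
They are the return times of a linear flow on a torus to a neighbourhood of the origin, so they meet every sufficiently long interval. Choose such a $T$ with $[T-L-\epsilon,T+L+\epsilon]\subset p^jI$ for some $j$.

By (\ref{long}) and (\ref{count}), the left side of (\ref{rec1}) is at most the sum of $w_y(k_y+k)$ over all $y$ and $k$ with
$$T-L_1\leq(k_y+k)\alpha_y<T+L_2 .$$
The terms with $k=0$ contribute at most ${}^\#\J_P(\Sigma)$. In the other terms, $0<k\alpha_y<L_2+\epsilon$ or $0<-k\alpha_y<L_1+\epsilon$. Then $k_y+k=q|k|$ with $q\equiv\pm1$ mod $N$. So $w_y(k_y+k)=w_y(|k|)$ by Lemma \ref{local}(3), and (\ref{rec1}) follows.

Now let $ml_y=g$ and $L_1\leq ma_y<L_2$. The iterate $y^{m+pk_y}$ lies in the same sector, at a level in $(T+L_1-\epsilon,T+L_2+\epsilon)$. Since $m+pk_y=qm$ with $q\equiv1$ mod $N$, it has the same value of $e$ as $y^m$. Thus (\ref{rec2}) follows from (\ref{count}).
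\end{proof}

Suppose that $H\leq Q_\E$. In each coordinate, the eigenvalues of the operators $D_g$ on $[0,1]$ with $g\neq0$ are, taken together, the numbers $2\pi m/p$ with $p\nmid m$. Monotonicity and Proposition \ref{dual}(4) therefore give
\begin{equation}\label{nu}
\nu(L)\leq{}^\#\{(j,i,m)\mid i,m\geq1,\ p\nmid m,\ p^{i-1}ma_j<L\}=N_\E(L).
\end{equation}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume ${}^\#\J(\Sigma)<+\infty$. The inclusions $\E\subset\Omega\subset\sqrt\lambda\,\E$ mean that $Q_\E/\lambda\leq H\leq Q_\E$. By (\ref{pinch}) there are $L_1,L_2,\epsilon>0$ with
$$L_1+\epsilon<a_1,\qquad L_2+\epsilon<\min_jk_ja_j,\qquad L_1+L_2>\lambda\max_jk_ja_j .$$
By (\ref{nu}), $\nu(L_1+\epsilon)=0$ and $\nu(L_2+\epsilon)\leq\sum_j(k_j-1)$. Take $T$ from Proposition \ref{recur}, with $L=L_1+L_2$. Proposition \ref{super}(1) and (\ref{rec1}) give
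$$\sum_jk_j\ \leq\ N_\E\Big(\frac{L_1+L_2}{\lambda}\Big)\ \leq\ \tfrac12\big(\delta_0(T+L_2)-\delta_0(T-L_1)\big)\ \leq\ {}^\#\J_P(\Sigma)+\sum_j(k_j-1).$$
Hence ${}^\#\J_P(\Sigma)\geq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Assume ${}^\#\J(\Sigma)<+\infty$, and rescale so that $\pi r^2=1$. Then $Q/\lambda\leq H\leq Q$ with $\lambda=R^2/r^2<p+1$. Choose $\epsilon\in(0,1/p)$ so small that
$$L':=(\lambda-1)/p+3\epsilon\qquad\text{satisfies}\qquad L'+\epsilon<1 .$$
Comparison with the two balls gives $\delta_1(1/p)=0$ and $\delta_1(\lambda/p+\epsilon)\geq2n$. Take $T$ from Proposition \ref{recur}, with $L=2$. By (\ref{rec2}),
$$\delta_1(T+\lambda/p+2\epsilon)-\delta_1(T+1/p-\epsilon)\geq2n .$$
Inequality (\ref{down}) with step $1/p-\epsilon$, and inequality (\ref{up}) with step $\lambda/p+2\epsilon$, give
$$\delta_0(T+L')\geq\delta_1(T+\lambda/p+2\epsilon)-2n,\qquad \delta_0(T-L')\leq\delta_1(T+1/p-\epsilon)-2n .$$
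Therefore $\delta_0(T+L')-\delta_0(T-L')\geq2n$. On the other hand, $\nu(L'+\epsilon)=0$ by (\ref{nu}). Now (\ref{rec1}) yields ${}^\#\J_P(\Sigma)\geq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\textbf{Step 1.} Suppose that $\Sigma_0$, with function $H_0$, has $\beta_g(t)>0$ for some $g\neq0$ and some $t$ outside its set $\Sc$. Choose $\lambda>1$ such that $[t/\lambda^2,\lambda^2t]$ avoids this set. Let $\Sigma$ be any $P$-symmetric hypersurface with $H_0/\lambda\leq H\leq\lambda H_0$. For every $t'\in[t/\lambda,\lambda t]$, the isomorphism
$$M(\Psi_{\lambda^2tH_0,\,g})\longrightarrow M(\Psi_{\lambda^{-2}tH_0,\,g})$$
factors through $M(\Psi_{t'H,g})$. Hence $\beta_g(t'H)>0$. By Theorem \ref{perfect}(1), $\Sigma$ has infinitely many closed characteristics. It remains to show that such hypersurfaces $\Sigma_0$ are $C^0$-dense.

\textbf{Step 2.} Let $\Sigma\in\mathcal{H}_{st,P}(2n)$. Comparison with a ball shows that $\delta_1(tH)\to\infty$ as $t\to\infty$. By Proposition \ref{dual}(3), there is thus a prime orbit $y$ with $l_y\neq0$.

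The hypersurfaces in $\mathcal{H}_{st,P}(2n)$ correspond to the positive multiples of the contact form on $\Sigma/G$. By the contact neighbourhood theorem, this form is $f\cdot(d\theta+\lambda_0)$ near $y$. Here $(\theta,w)\in\R/a_y\Z\times\C^{n-1}$, the form $\lambda_0$ is the standard Liouville form in $w$, and $f=1$ on $y=\{w=0\}$. In a thin neighbourhood of $y$ we replace the contact form, using a cut-off, by
$$\frac{d\theta+\lambda_0}{1+\eta q_\sigma(w)},\qquad q_\sigma(w)=\sigma(\operatorname{Re}w_1)^2+(\operatorname{Im}w_1)^2+\sum_{j>1}|w_j|^2 ,$$
where $|\sigma|\leq1$ and $\eta>0$ is small. This change is as $C^0$-small as we like, and $y$ remains a closed orbit.

The linearized return map of $y$ has the eigenvalue $1$ only for $\sigma=0$. Its eigenspace is then the $\operatorname{Re}w_1$-axis. The Hessian of the dual functional at $y$ is non-increasing in $\sigma$, and its derivative is negative on the corresponding kernel vector. So the Morse indices of $y$ for $\sigma=1$ and for $\sigma=-1$ differ by one. Choose the sign for which the index is odd.

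A further $C^\infty$-small perturbation of the contact form on $\Sigma/G$ makes all closed orbits non-degenerate, and keeps $y$ and its index. Call the result $\Sigma_0$. It has finitely many closed characteristics below each action, so Lemma \ref{local}(2) applies. The circle $\T$ acts freely on the critical circle of $y$ in $S(E)$. Hence $C(y)$ has Poincar\'e polynomial $x^k(1+x)$ with $k$ odd, and is not balanced. By Lemma \ref{local}(2), $\beta_{l_y}$ is positive just below or just above the level $a_y$. Thus $\Sigma_0$ is as in Step 1.
\end{proof}

\end{document}
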